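\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Po}{\mathcal P}
\newcommand{\ve}{\mathbf e}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}

\title{Matroid Polytopes: Connected Simplices, Circular Arcs, and Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haws conjectured in 2009 that the polytope of a connected matroid is covered by
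simplices whose vertices are connected by basis exchanges. We prove this in a
stronger form. The vertices can be chosen to form a closed walk of exchanges in
which each element enters once and leaves once. A version with paths holds for
all matroids and all integral polymatroids.

Second, we find such a simplex containing a given point in strongly polynomial
time, using only an independence oracle. This gives a strongly polynomial
algorithm for the circular-arc theorem of van den Heuvel and Thomass\'e. It also
computes an ordering of the ground set in which systematic sampling with
prescribed marginals always returns a basis. The algorithm combines augmenting
paths with rigid rotations of sets of arcs.
\end{abstract}

\maketitle

\section{Matroid Polytopes and Their Simplices}

Let $\M$ be a matroid of rank $r$ on $[n]:=\{1,\dots,n\}$, with rank function
$\varphi$ and closure operator $\cl$. We write $X+y$ and $X-y$ for adding and
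removing an element, $\ve_X$ for the incidence vector of $X$, and
$x(A):=\sum_{e\in A}x_e$. The \emph{matroid polytope} $\Po_\M$ is the convex
hull of the vectors $\ve_B$, where $B$ runs over the bases. By a theorem of
Edmonds \cite[Ch.~40]{Schrijver},
\begin{equation}\label{eq:edmonds}
\Po_\M=\{\,x\in\R^n \mid x\ge 0,\ \ x([n])=r,\ \
x(A)\le\varphi(A)\text{ for all }A\subseteq[n]\,\}.
\end{equation}
It is the product of the polytopes of the connected components of $\M$, and its
dimension is $n$ minus the number of components. A lattice simplex is
\emph{unimodular} if its vertices affinely generate all lattice points of its
affine hull. For a set $X$ of bases, $G(X)$ denotes the graph on $X$ in which
two bases are joined when they differ by a single exchange.

Haws \cite[Ch.~3]{Haws} showed that a full-dimensional simplex of the polytope
of a connected matroid is unimodular whenever its graph is connected. He made
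three conjectures on such simplices: that $\Po_\M$ has a unimodular
triangulation, that it has a unimodular covering, and the following, which he
checked for matroids with at most six elements.

\begin{conjecture}[\cite{Haws}]\label{conj}
Let $\M$ be connected, with $n\ge2$. Every $x\in\Po_\M$ lies in the convex hull
of a set $X$ of $n$ linearly independent incidence vectors of bases for which
$G(X)$ is connected.
\end{conjecture}

Connectivity of $\M$ is implicit in the original statement, since otherwise
there are no $n$ linearly independent vertices.

Our results are stated in terms of orderings. For an ordering
$\sigma=(\sigma(1),\dots,\sigma(n))$ of $[n]$ and $x\in\R^n$ put
\[
p_i(x):=x_{\sigma(1)}+\dots+x_{\sigma(i)}\qquad(0\le i\le n).
\]
For $x\in\Po_\M$ and $\theta\in[0,1)$, the \emph{systematic sample}
\cite{Madow} is
\[
R_\sigma(x,\theta):=\{\,\sigma(i)\mid
[p_{i-1}(x),p_i(x))\text{ meets }\theta+\Z\,\}.
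\]
This set has $r$ elements, and for uniformly random $\theta$ it contains $e$
with probability $x_e$. For an arbitrary ordering it need not be a basis.

\begin{theorem}\label{thm:cover}
Let $\M$ be any matroid on $[n]$, let $d=\dim\Po_\M$, and let $x\in\Po_\M$.
There are an ordering $\sigma$, distinct indices $i_1,\dots,i_d\in[n-1]$, and
bases $B^0,\dots,B^d$ such that:
\begin{enumerate}[\rm(a)]
\item $B^j=B^{j-1}-\sigma(i_j)+\sigma(i_j+1)$ for $j=1,\dots,d$;
\item $\conv(\ve_{B^0},\dots,\ve_{B^d})$ is a unimodular $d$-simplex
containing $x$;
\item every systematic sample $R_\sigma(x,\theta)$ is one of $B^0,\dots,B^d$;
\item if $\M$ is connected and $n\ge2$, then $B^0=B^d-\sigma(n)+\sigma(1)$.
\end{enumerate}
In particular, Conjecture~\ref{conj} is true.
\end{theorem}

\begin{theorem}\label{thm:algorithm}
Given an independence oracle for $\M$ and a rational point $x\in\Po_\M$, one can
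compute the ordering and the bases of Theorem~\ref{thm:cover}, and the
barycentric coordinates of $x$, in strongly polynomial time. The algorithm makes
$O(n^7)$ oracle calls. The rank is not assumed to be fixed.
\end{theorem}

One reason to study such coverings is a question of Cunningham
\cite{Cunningham}: can every sum of bases be rewritten using at most $n$
different bases? Gijswijt and Regts \cite{GR} showed that it can. Backman and
Liu \cite{BL} then constructed a regular unimodular triangulation of every
matroid polytope, which settled the first two conjectures of Haws. A unimodular
simplex need not have a connected graph, so these theorems do not imply
Conjecture~\ref{conj}. For a single fixed ordering, the simplices of
Theorem~\ref{thm:cover} are the alcoves of Lam and Postnikov \cite{LP}, which
triangulate the polytope of a uniform matroid. Here the ordering depends on $x$.

The work closest to ours is that of van den Heuvel and Thomass\'e \cite{HT}.
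They proved the following. Let $D$ be a positive integer and let
$u\in\Z_{\ge0}^n$ satisfy $u(A)\le D\varphi(A)$ for all $A$. Then each element
$e$ can be assigned $u_e$ consecutive positions on a cycle of length $D$, so
that the elements at each position are independent. We show in
Section~\ref{sec:simplices} that this statement, applied at a generic point,
already yields Theorem~\ref{thm:cover}. To our knowledge this consequence has
not been recorded. Their proof advances one arc by one position at a time and
gives no running time polynomial in $\log D$. We keep their idea of advancing
arcs, but give a different proof, in which a whole set of arcs travels a long
distance in one step. The main point is Lemma~\ref{lem:monotone}, which says
that such a move never shrinks the set reachable by augmenting paths. The other
ingredients are standard: shortest augmenting paths, scaling, and the
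preprocessing of Frank and Tardos \cite{FT}.

We do not settle the two larger problems discussed in \cite{Haws}. These are the
unimodality of the $h^*$-vector of $\Po_\M$, and White's conjecture \cite{White}
in its surviving form, that the toric ideal of $\M$ is generated by quadrics
(see \cite{Larson,Ercan} for its present state). We also do not know whether
$\Po_\M$ always has a triangulation, rather than a covering, by simplices with
connected graphs.

Sections~\ref{sec:placements}--\ref{sec:algorithm} construct the arcs.
Section~\ref{sec:simplices} proves the two theorems, and
Section~\ref{sec:poly} treats polymatroids and cyclic orderings. The following
example will accompany the proofs.

\begin{example}[Matroid on $K_4$]\label{ex:k4}
Label the edges of $K_4$ so that its triangles are $124$, $135$, $236$ and
$456$. The other sixteen triples are the bases. Let
$x=(\frac12,\dots,\frac12)$. The ordering $(1,2,3,4,5,6)$ fails, because one of
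its samples is the triangle $135$. The ordering $\sigma=(1,3,2,4,6,5)$ works,
with the bases
\[
126,\quad 146,\quad 346,\quad 345,\quad 245,\quad 256.
\]
Its samples are $126$ and $345$.
\end{example}

\section{Preliminaries on Placements}\label{sec:placements}

For a basis $B$ and $e\notin B$, let $C(e,B)$ be the unique circuit in $B+e$.
For $f\in B$, the set $B+e-f$ is a basis exactly when $f\in C(e,B)$. The
\emph{fundamental graph} of $B$ is the bipartite graph on $[n]$ whose edges are
these pairs $ef$. Its components are the connected components of $\M$
\cite[Ch.~4]{Oxley}. We use one more standard fact.

\begin{lemma}[See Theorem 39.13 in \cite{Schrijver}]\label{lem:unique}
Let $B$ be a basis, let $a_1,\dots,a_k\notin B$ be distinct, and let
$b_1,\dots,b_k\in B$ be distinct. Suppose that $b_i\in C(a_i,B)$ for all $i$ and
$b_j\notin C(a_i,B)$ for all $i<j$. Then
$(B\setminus\{b_1,\dots,b_k\})\cup\{a_1,\dots,a_k\}$ is a basis.
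\end{lemma}

Until the end of Section~\ref{sec:algorithm}, the matroid $\M$ has no loops and
no coloops.

\begin{definition}
A \emph{placement of size $D$} assigns to each element $e$ a \emph{start}
$s_e\in\Z/D\Z$ and an integer \emph{length} $v_e$ with $0<v_e<D$, in such a way
that
\[
B_t:=\{\,e\mid t\in\{s_e,s_e+1,\dots,s_e+v_e-1\}\,\}
\]
is a basis for every $t\in\Z/D\Z$. We call $\{s_e,\dots,s_e+v_e-1\}$ the
\emph{arc} of $e$.
\end{definition}

A placement is stored as the $2n$ numbers $s_e,v_e$, so $D$ may be exponentially
large. Its length vector is $v=\sum_t\ve_{B_t}$. The elements that leave and
enter at position $t$ form the sets
\[
X_t:=B_{t-1}\setminus B_t=\{\,e\mid s_e+v_e=t\,\},\qquad
Y_t:=B_t\setminus B_{t-1}=\{\,e\mid s_e=t\,\}.
\]
We put $K_t:=B_{t-1}\cap B_t$. Each element leaves once and enters once, so
\begin{equation}\label{eq:count}
\sum_t|X_t\cap S|=|S|=\sum_t|Y_t\cap S|\qquad\text{for every }S\subseteq[n].
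\end{equation}

\begin{lemma}\label{lem:start}
For every $D\ge n$, a placement of size $D$ can be found with $O(n^2)$ oracle
calls.
\end{lemma}

\begin{proof}
Choose a basis $B$. Its fundamental graph has no isolated vertices. An
inclusionwise minimal set of edges covering all vertices is a disjoint union of
stars, and has at most $n-1$ edges. List the bases $B+e-f$ belonging to these
edges, one star after another, and fill the remaining positions with copies of
$B$. The chosen edges at any one element occupy a nonempty proper interval of
positions. An element outside $B$ is present exactly on its interval, and an
element of $B$ is absent exactly on its interval.
\end{proof}

\begin{definition}
The \emph{exchange digraph} of a placement has vertex set $[n]$. It has an edge
$e\to f$ \emph{at position $t$} if $e\in X_t$, $f\in Y_t$ and $f\in C(e,B_t)$.
A set $S\subseteq[n]$ is \emph{closed} if no edge leaves $S$.
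\end{definition}

\begin{lemma}\label{lem:augment}
Let $z\ne f$ satisfy $v_z\le D-2$ and $v_f\ge2$, and let
$z=e_0\to e_1\to\dots\to e_m=f$ be a shortest directed path from $z$ to $f$. Add
one position at the end of the arc of $z$, advance the arcs of
$e_1,\dots,e_{m-1}$ by one position, and remove the first position of the arc of
$f$. The result is a placement with length vector $v+\ve_z-\ve_f$.
\end{lemma}

\begin{proof}
All lengths stay strictly between $0$ and $D$. The set $B_t$ gains $e_{i-1}$ and
loses $e_i$ for each edge $e_{i-1}\to e_i$ of the path at position $t$, and has
no other changes. If $i<j$ are two such indices, then
$e_j\notin C(e_{i-1},B_t)$, since otherwise the edge $e_{i-1}\to e_j$ would
shorten the path. By Lemma~\ref{lem:unique} the new set is a basis.
\end{proof}

\begin{example}[Matroid on $K_4$]
The placement $(B_0,\dots,B_3)=(126,126,345,345)$ has the edge $1\to3$ at
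position $2$ and the edge $3\to2$ at position $0$. Lemma~\ref{lem:augment} turns
it into $(136,126,145,345)$.
\end{example}

\section{On Rotations of Closed Sets}\label{sec:rotation}

The exchange digraph only relates arcs whose ends meet. It may therefore have no
path from $z$ to $f$ even though $v+\ve_z-\ve_f\in D\Po_\M$. In that case we
move all arcs reachable from $z$ together. To \emph{rotate $S$ by $j$} means to
replace $s_e$ by $s_e+j$ for all $e\in S$. This does not change $v$.

\begin{lemma}\label{lem:rotate}
Let $S$ be closed. Then for every $t$,
\begin{equation}\label{eq:sameflat}
\cl\bigl(K_t\cup(X_t\cap S)\bigr)=\cl\bigl(K_t\cup(Y_t\cap S)\bigr).
\end{equation}
Moreover, rotating $S$ by $1$ gives a placement.
\end{lemma}

\begin{proof}
Recall that $B_{t-1}=K_t\cup X_t$ and $B_t=K_t\cup Y_t$. If $e\in X_t\cap S$,
then $C(e,B_t)$ contains no element of $Y_t\setminus S$. So the left side of
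\eqref{eq:sameflat} is contained in the right side. The two spanning sets are
independent, hence $|X_t\cap S|\le|Y_t\cap S|$. By \eqref{eq:count} equality
holds for every $t$. The two flats thus have the same rank and are equal.

After the rotation, the set at position $t$ is
\[
(B_{t-1}\cap S)\cup(B_t\setminus S)=K_t\cup(X_t\cap S)\cup(Y_t\setminus S).
\]
It has $r$ elements, and by \eqref{eq:sameflat} it spans $B_t$. So it is a
basis.
\end{proof}

A rotation may destroy edges inside $S$. The next lemma shows that it does not
destroy reachability.

\begin{lemma}\label{lem:monotone}
Let $Z\subseteq[n]$, and let $S$ be the set of elements reachable from $Z$ in
the exchange digraph, including $Z$ itself. Rotate $S$ by $1$, and let $S'$ be
the set reachable from $Z$ in the new exchange digraph. Then $S\subseteq S'$.
\end{lemma}

\begin{proof}
The set $S\cap S'$ contains $Z$. It is therefore enough to show that it is
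closed in the old placement.

Mark the data of the new placement with primes. For a position $t$, abbreviate
\[
\begin{aligned}
X&:=X'_{t+1}=(X_t\cap S)\cup(X_{t+1}\setminus S),\\
Y&:=Y'_{t+1}=(Y_t\cap S)\cup(Y_{t+1}\setminus S),
\end{aligned}
\qquad K:=K'_{t+1}.
\]
These three sets are pairwise disjoint. The old basis $B_t$ agrees with
$B'_{t+1}=K\cup Y$ on $S$, and with $B'_t=K\cup X$ outside $S$. Hence
\[
B_t=K\cup(Y\cap S)\cup(X\setminus S).
\]
Since $S'$ is closed in the new placement, Lemma~\ref{lem:rotate} gives a flat
\[
H:=\cl\bigl(K\cup(X\cap S')\bigr)=\cl\bigl(K\cup(Y\cap S')\bigr)
\]
of rank $|K|+|X\cap S'|$. The set
\[
L:=K\cup(Y\cap S\cap S')\cup\bigl((X\cap S')\setminus S\bigr)
\]
lies in $H$, and it is independent because it lies in $B_t$. Comparing $|L|$
with the rank of $H$, we obtain
\begin{equation}\label{eq:middle}
|Y'_{t+1}\cap S\cap S'|\le|X'_{t+1}\cap S\cap S'|.
\end{equation}
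This holds for all $t$. By \eqref{eq:count} for the new placement and the set
$S\cap S'$, it is an equality for all $t$. Thus $L$ spans $H$.

Now let $e\to f$ be an old edge at position $t$ with $e\in S\cap S'$. Then
$f\in S$, so $f\in Y\cap S$. Also $e\in X\cap S'\subseteq H=\cl(L)$. As
$L\subseteq B_t$, it follows that $C(e,B_t)\subseteq L+e$. Therefore
$f\in L\cap Y\subseteq S\cap S'$.
\end{proof}

If no rotation produces an edge leaving $S$, then $S$ gives an inequality of
\eqref{eq:edmonds} that is tight at $v/D$.

\begin{lemma}\label{lem:tight}
Suppose that for each $j=0,\dots,D-1$, rotating $S$ by $j$ gives a placement in
which $S$ is closed. Then $v(S)=D\varphi(S)$.
\end{lemma}

\begin{proof}
Put $I_a:=B_a\cap S$ and $J_b:=B_b\setminus S$. For all $a,b\in\Z/D\Z$ the set
$I_a\cup J_b$ is a basis, namely the one at position $b$ after rotating $S$ by
$b-a$.

Fix $a$ and $e\in I_{a-1}\setminus I_a$, and let $C_b:=C(e,I_a\cup J_b)$. After
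the rotation by $b-a$, the element $e$ leaves at position $b$ and the elements
of $J_b\setminus J_{b-1}$ enter there. Since $S$ is closed, $C_b$ contains none
of the latter. So $C_b\subseteq(I_a\cup J_{b-1})+e$, which means that
$C_b=C_{b-1}$. Thus $C_b$ does not depend on $b$. An element of $C_b\setminus S$
would lie in every $J_b$, but all arcs have length less than $D$. Hence
$C_b\subseteq I_a+e$.

We have shown that $\cl(I_{a-1})\subseteq\cl(I_a)$ for every $a$. Going around
the cycle, we see that these flats are all equal. Every element of $S$ lies in
some $I_a$, so each $I_a$ spans $S$. Therefore
$v(S)=\sum_a|I_a|=D\varphi(S)$.
\end{proof}

\begin{example}[Matroid on $K_4$]
In the placement $(B_0,\dots,B_5)=(123,234,123,136,123,125)$, the set reachable
from $4$ is $S=\{1,4\}$. Rotating $S$ by $1$ gives
$(123,123,234,136,123,125)$. Now $4$ leaves at position $3$, where $6$ enters.
Since $C(4,136)=\{1,3,4,6\}$, the edge $4\to6$ leaves $S$.
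\end{example}

\section{Polynomial-time Construction of Placements}\label{sec:algorithm}

A pair $e\in S$, $f\notin S$ can be an edge after only one of the $D$ rotations
of $S$, the one that makes $e$ leave where $f$ enters. All other rotations can
be skipped.

\begin{algorithm}[Augment or find a tight set]\label{alg:augment}\mbox{}

\noindent\textbf{Input:} A placement of size $D$ with length vector $v$, and
disjoint sets $Z,F\subseteq[n]$ with $v_z\le D-2$ for $z\in Z$ and $v_f\ge2$ for
$f\in F$.

\noindent\textbf{Output:} Either a placement of size $D$ with length vector
$v+\ve_z-\ve_f$ for some $z\in Z$ and $f\in F$, or a set $S$ with
$Z\subseteq S\subseteq[n]\setminus F$ and $v(S)=D\varphi(S)$.
\begin{enumerate}[1.]
\item Compute the set $S$ reachable from $Z$ in the exchange digraph.
\item If $S$ meets $F$, apply Lemma~\ref{lem:augment} to a shortest path from
$Z$ to $F$ and return the result.
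\item For each $e\in S$ and $f\notin S$, let $j_{ef}\in\{0,\dots,D-1\}$ be the
residue of $s_f-s_e-v_e$. Call the pair $(e,f)$ \emph{active} if
\[
\bigl((B_{s_e+v_e}\cap S)\cup(B_{s_f}\setminus S)\bigr)+e-f
\]
is a basis.
\item If no pair is active, return $S$. Otherwise rotate $S$ by the least
$j_{ef}$ over all active pairs, and go to Step~1.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:algorithm}
Algorithm~\ref{alg:augment} is correct. It makes $O(n^3)$ oracle calls and runs
in time polynomial in $n$ and $\log D$.
\end{lemma}

\begin{proof}
Step~2 is correct by Lemma~\ref{lem:augment}. Suppose that Step~3 is reached. If
rotating $S$ by $j$ gives a placement, then the edges leaving $S$ in that
placement are exactly the active pairs with $j_{ef}=j$. In particular, no active
pair has $j_{ef}=0$.

If no pair is active, then Lemma~\ref{lem:rotate} and induction on $j$ show that
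every rotation of $S$ gives a placement in which $S$ is closed. The output is
then correct by Lemma~\ref{lem:tight}.

Otherwise let $j^*\ge1$ be the rotation chosen in Step~4. Suppose that $j<j^*$,
and that rotating $S$ by $j$ gives a placement in which the set reachable from
$Z$ is $S$. This is true for $j=0$. By Lemmas~\ref{lem:rotate}
and~\ref{lem:monotone}, rotating $S$ by $j+1$ gives a placement in which the
reachable set contains $S$. If $j+1<j^*$, then $S$ is still closed, so the
reachable set is $S$ again. If $j+1=j^*$, then an edge leaves $S$, so the
reachable set is strictly larger.

Thus $S$ grows at every return to Step~1, and there are at most $n$ rounds. Each
round tests $O(n^2)$ sets. Each of these sets is read off from the numbers
$s_e,v_e$ with $O(n)$ arithmetic operations.
\end{proof}

We reach a prescribed length vector by repeatedly doubling the size of the
cycle.

\begin{algorithm}[Scaling]\label{alg:scale}\mbox{}

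\noindent\textbf{Input:} An integer $D\ge n$ and a vector
$u\in D\Po_\M\cap\Z^n$ with $0<u_e<D$ for all $e$.

\noindent\textbf{Output:} A placement of size $D$ with length vector $u$.
\begin{enumerate}[1.]
\item Put $D_j:=\lfloor D/2^j\rfloor$ for $j\ge0$. Choose $j$ with
$n\le D_j<2n$, and take the placement of size $D_j$ from Lemma~\ref{lem:start}.
\item Put $y:=(D_j/D)\,u$. For the current length vector $v$, let
\[
Z:=\{\,e\mid v_e\le y_e-1\,\},\qquad F:=\{\,e\mid v_e\ge y_e+1\,\}.
\]
If $Z\ne\emptyset$, run Algorithm~\ref{alg:augment}. If it returns a new
placement, adopt that placement and repeat Step~2.
\item If $j=0$, return the current placement. Otherwise replace each position by
two consecutive positions with the same basis. If $D_{j-1}$ is odd, repeat one
basis a third time. Decrease $j$ by one and go to Step~2.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:placement}
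Algorithm~\ref{alg:scale} is correct. It makes $O(n^5+n^4\log D)$ oracle calls
and runs in time polynomial in $n$ and $\log D$.
\end{theorem}

\begin{proof}
For $z\in Z$ we have $v_z+1\le y_z<D_j$, and for $f\in F$ we have
$v_f-1\ge y_f>0$. So the input of Algorithm~\ref{alg:augment} is admissible.
Each augmentation lowers $\|v-y\|_1$ by exactly $2$.

We claim that $\|v-y\|_1\le2n$ whenever Step~3 is reached. Write
$a^+:=\max(a,0)$. The vectors $v$ and $y$ have the same coordinate sum, so it
suffices to show that $\sum_e(y_e-v_e)^+\le n$. This is clear if $Z=\emptyset$.
Otherwise we have a set $S$ with $Z\subseteq S\subseteq[n]\setminus F$ and
\begin{equation}\label{eq:cut}
y(S)\le D_j\varphi(S)=v(S).
\end{equation}
Since $S$ avoids $F$, this gives
$\sum_{e\in S}(y_e-v_e)^+\le\sum_{e\in S}(v_e-y_e)^+\le|S|$. Since $S$ contains
$Z$, we have $y_e-v_e<1$ for $e\notin S$. The claim follows.

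Step~3 produces a placement of size $D_{j-1}$, and its starts and lengths take
$O(n)$ arithmetic operations to compute. It changes $v-y$ to $2(v-y)$ or to
$2(v-y)+\ve_B-u/D$, where $B$ is a basis. So the next value of $j$ begins with
$\|v-y\|_1\le5n$. The first value of $j$ begins with $\|v-y\|_1\le2n^2$. Hence
Algorithm~\ref{alg:augment} is called $O(n^2+n\log D)$ times, and
Lemma~\ref{lem:algorithm} gives the stated bounds.

Finally let $j=0$, so that $y=u$ is integral. Then $v_e\le y_e$ for all
$e\notin F$. If $Z\ne\emptyset$, every set $S$ with
$Z\subseteq S\subseteq[n]\setminus F$ therefore has $v(S)<y(S)$, and
\eqref{eq:cut} is impossible. So Step~2 ends with $Z=\emptyset$. Then $v\ge u$,
and comparing coordinate sums gives $v=u$.
\end{proof}

\section{The Construction of Connected Unimodular Simplices}\label{sec:simplices}

Call a point $x'\in\Po_\M$ \emph{generic} if $x'(A)\notin\Z$ for every nonempty
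proper subset $A$ of $[n]$. We first replace the given point by a generic point
of small encoding length. For this we use the following result.

\begin{lemma}[Frank and Tardos \cite{FT}]\label{lem:ft}
There is a strongly polynomial algorithm that, given $w\in\Q^m$ and a positive
integer $N$, finds $\bar w\in\Z^m$ with the following properties. We have
$\|\bar w\|_\infty\le2^{4m^3}N^{m(m+2)}$, and the numbers $w\cdot b$ and
$\bar w\cdot b$ have the same sign for every $b\in\Z^m$ with $\|b\|_1\le N-1$.
\end{lemma}

\begin{lemma}\label{lem:generic}
Let $\M$ be connected with $n\ge2$, and let $x\in\Po_\M$ be rational. In
strongly polynomial time one can find an integer $D\ge n$ with $\log D=O(n^3)$
and a vector $u\in\Z^n$ such that:
\begin{enumerate}[\rm(i)]
\item $x':=u/D$ is a generic point of $\Po_\M$;
\item if $A\subseteq[n]$, $k\in\{0,\dots,n\}$ and $x(A)\ne k$, then $x'(A)-k$
has the same sign as $x(A)-k$.
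\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ft} to $(x,1)$ with $N=2n+1$, and call the result
$(\bar u,\bar D)$. Then $\bar D>0$, and $\bar u(A)-k\bar D$ has the sign of
$x(A)-k$ for all $A\subseteq[n]$ and $k\in\{0,\dots,n\}$. By \eqref{eq:edmonds}
we have $\bar u/\bar D\in\Po_\M$.

Choose a basis $T_0$ and a spanning tree of its fundamental graph. Let
$T_1,\dots,T_{n-1}$ be the bases obtained from $T_0$ by the single exchanges
belonging to the edges of this tree. Put
\[
w:=\sum_{i=0}^{n-1}(n+1)^i\,\ve_{T_i},\qquad W:=\sum_{i=0}^{n-1}(n+1)^i,\qquad
(u,D):=(nW+1)(\bar u,\bar D)+(w,W).
\]
Then $u/D\in\Po_\M$ by convexity, and $D$ has the required size. For
$k\in\{0,\dots,n\}$ we have $|w(A)-kW|\le nW$. So $u(A)-kD$ has the sign of the
integer $\bar u(A)-k\bar D$ whenever the latter is nonzero. This proves (ii).

Suppose that $x'(A)=k$ is an integer, necessarily in $\{0,\dots,n\}$. By the
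previous paragraph $\bar u(A)=k\bar D$, and therefore
\[
0=w(A)-kW=\sum_{i=0}^{n-1}(n+1)^i\bigl(|T_i\cap A|-k\bigr).
\]
The numbers $|T_i\cap A|-k$ lie between $-n$ and $n$, and the first nonzero one
would be divisible by $n+1$. So they all vanish. Then every edge of the spanning
tree has both ends or neither end in $A$, and $A$ is $\emptyset$ or $[n]$.
\end{proof}

At a generic point, the arcs of any placement are joined end to end in a single
chain.

\begin{lemma}\label{lem:alcove}
Let $\M$ be connected with $n\ge2$, and let $x\in\Po_\M$ be rational. In
strongly polynomial time, with $O(n^7)$ oracle calls, one can find an ordering
$\sigma$, integers $k_1,\dots,k_{n-1}$ and a permutation $i_1,\dots,i_{n-1}$ of
$[n-1]$ with the following property. If $q_i(y):=p_i(y)-k_i$, then the simplex
\[
\Delta:=\{\,y\in\R^n\mid y([n])=r,\ \
0\le q_{i_1}(y)\le\dots\le q_{i_{n-1}}(y)\le1\,\}
\]
satisfies $x\in\Delta\subseteq\Po_\M$.
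\end{lemma}

\begin{proof}
Take $x'=u/D$ from Lemma~\ref{lem:generic}. Since $x'$ is generic, $0<u_e<D$ for
all $e$. Theorem~\ref{thm:placement} gives a placement of size $D$ with length
vector $u$, using $O(n^7)$ oracle calls. All numbers in this computation have
$O(n^3)$ bits.

We have $|X_t|=|Y_t|$ for all $t$. Choosing bijections $X_t\to Y_t$, we obtain a
permutation $\pi$ of $[n]$ with $s_{\pi(e)}=s_e+u_e$. If $A$ is a cycle of
$\pi$, then $u(A)\equiv0\pmod D$, so $A=[n]$ by genericity. Let $\sigma$ list
the elements along this one cycle, and relabel the positions so that
$s_{\sigma(1)}=0$. The arc of $\sigma(i)$ now consists of the residues of the
integers in $[p_{i-1}(u),p_i(u))$.

For $i\in[n-1]$ put $k_i:=\lfloor p_i(x')\rfloor$. By genericity the numbers
$q_i(x')$ are distinct and lie in $(0,1)$. Choose $i_1,\dots,i_{n-1}$ so that
\begin{equation}\label{eq:strict}
0<q_{i_1}(x')<\dots<q_{i_{n-1}}(x')<1.
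\end{equation}
For $0\le t<D$, the number $p_i(\ve_{B_t})$ counts the integers in $[0,p_i(u))$
that are congruent to $t$ modulo $D$. Hence
\[
q_i(\ve_{B_t})=
\begin{cases}
1&\text{if }t<Dq_i(x'),\\
0&\text{otherwise.}
\end{cases}
\]
The functions $q_1,\dots,q_{n-1}$ are affine coordinates on the hyperplane
$y([n])=r$. Taking $t=0$ and $t=Dq_{i_j}(x')$ for $j=1,\dots,n-1$, we obtain all
$n$ vertices of $\Delta$ as vectors $\ve_{B_t}$. So $\Delta\subseteq\Po_\M$.

Each inequality defining $\Delta$ compares some $y(A)$ with an integer $k$. By
\eqref{eq:strict} it is strict at $x'$, and $|x'(A)-k|<1$, so that
$0\le k\le n$. If it failed at $x$, it would fail at $x'$ by
Lemma~\ref{lem:generic}(ii). Thus $x\in\Delta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cover} and~\ref{thm:algorithm}]
First let $x$ be rational. Find the components of $\M$ from a fundamental graph.
Apply Lemma~\ref{lem:alcove} to each component with at least two elements, and
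let $\sigma$ be the concatenation of the orderings of all components.

If $\sigma(i)$ is the last element of its component, then $p_i$ is a constant
integer on $\Po_\M$. The other $d$ functions $p_i$ identify the affine hull of
$\Po_\M$ with $\R^d$, and its lattice points with $\Z^d$. Up to integer
constants, they are the functions $q_i$ of the components. In the coordinates
$q_i$, the product of the simplices from Lemma~\ref{lem:alcove} is the part of
$[0,1]^d$ that satisfies one chain of inequalities for each component. This
product contains $x$ and lies in $\Po_\M$.

Sort the $d$ numbers $q_i(x)$, breaking ties consistently with these chains, and
let $i_1,\dots,i_d$ be the resulting order. The simplex
\[
0\le q_{i_1}\le\dots\le q_{i_d}\le1
\]
is unimodular, contains $x$, and lies in $\Po_\M$. Its vertices are lattice
points of $\Po_\M$, so they are incidence vectors of bases. Let $B^j$ be the
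basis at which $q_{i_1},\dots,q_{i_j}$ equal $0$ and the remaining coordinates
equal $1$. This proves (b).

Passing from $B^{j-1}$ to $B^j$ lowers $p_{i_j}$ by one and keeps the other
partial sums. That is the exchange in (a). If $\M$ is connected and $n\ge2$,
passing from $B^d$ to $B^0$ raises each of $p_1,\dots,p_{n-1}$ by one. That is
the exchange in (d).

The sample $R_\sigma(x,\theta)$ has $i$th partial sum
$\lceil p_i(x)-\theta\rceil$. So it has the correct constant partial sums, and
its coordinate $q_i$ is $1$ if $q_i(x)>\theta$ and $0$ otherwise. This proves
(c). The barycentric coordinate of $x$ at $B^j$ is
\begin{equation}\label{eq:weights}
\lambda_j=q_{i_{j+1}}(x)-q_{i_j}(x)\qquad(0\le j\le d),
\end{equation}
where $q_{i_0}:=0$ and $q_{i_{d+1}}:=1$. These last steps need only additions
and comparisons, so Theorem~\ref{thm:algorithm} follows.

There are finitely many simplices of this form in $\Po_\M$. Their union is
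closed and contains all rational points of $\Po_\M$, so it is all of $\Po_\M$.
The proof of (c) applies to any point of such a simplex. Thus
Theorem~\ref{thm:cover} holds for real $x$ as well.

Finally, let $\M$ be connected with $n\ge2$. The $n$ vertices are affinely
independent and lie on the hyperplane $y([n])=r>0$, so they are linearly
independent. By (a) their graph is connected. This proves
Conjecture~\ref{conj}.
\end{proof}

\section{Polymatroids and Cyclic Orderings}\label{sec:poly}

Let $\psi\colon2^{[n]}\to\Z$ be submodular with $\psi(\emptyset)=0$. The
polytope
\[
\mathcal Q_\psi:=\{\,y\in\R^n\mid y([n])=\psi([n]),\ \
y(A)\le\psi(A)\text{ for all }A\subseteq[n]\,\}
\]
is called an \emph{integral base polytope}, or a lattice generalized
permutohedron. A nonempty intersection of such a polytope with a box with
integer corners is again an integral base polytope. Those contained in a unit
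lattice cube are the lattice translates of matroid polytopes
\cite[Ch.~II]{Fujishige}.

\begin{corollary}\label{cor:poly}
Every integral base polytope of dimension $d$ is a union of unimodular
$d$-simplices whose vertices form a path with steps $\ve_a-\ve_b$. The same
holds for integral polymatroids, and in particular for independence polytopes of
matroids, if the steps $\pm\ve_a$ are allowed too.
\end{corollary}

\begin{proof}
The polytope $\mathcal Q_\psi$ is the union of its $d$-dimensional intersections
with unit lattice cubes. Apply Theorem~\ref{thm:cover} to each of them. The map
$y\mapsto(y,-y([n]))$ is a lattice isomorphism from an integral polymatroid onto
an integral base polytope in $\R^{n+1}$ \cite[Ch.~II]{Fujishige}, which gives
the second statement.
\end{proof}

We end with the algorithmic forms of the theorems in \cite{GR} and \cite{HT}.

\begin{corollary}\label{cor:algorithms}
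Given an independence oracle for $\M$, each of the following can be computed in
strongly polynomial time.
\begin{enumerate}[\rm(a)]
\item For an integer $D\ge1$ and $u\in D\Po_\M\cap\Z^n$: an expression of $u$ as
a nonnegative integer combination of $\dim\Po_\M+1$ affinely independent bases
that form a path of exchanges.
\item For an integer $D\ge1$ and $u\in\Z_{\ge0}^n$ with $u(A)\le D\varphi(A)$
for all $A$: a set of $u_e$ consecutive positions of $\Z/D\Z$ for each element
$e$, such that the elements at each position are independent.
\item If $\gcd(n,r)=1$ and $r|A|\le n\varphi(A)$ for all $A$: a cyclic ordering
of $[n]$ in which any $r$ consecutive elements form a basis.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{thm:algorithm} to $x=u/D$. By \eqref{eq:weights},
each $D\lambda_j$ is an integer.

For (b), add $r$ coloops to $\M$ and truncate the result to rank $r$. Give the
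new elements integer weights between $0$ and $D$ with sum $rD-u([n])$. By
\eqref{eq:edmonds}, the extended vector $u/D$ lies in the polytope of the new
matroid. Compute $\sigma$ by Theorem~\ref{thm:algorithm}, and assign to
$\sigma(i)$ the residues of the integers in $[p_{i-1}(u),p_i(u))$. The elements
at position $t$ form the sample $R_\sigma(u/D,t/D)$, which is a basis of the new
matroid. Now discard the new elements.

For (c), apply Theorem~\ref{thm:algorithm} to $x=(r/n,\dots,r/n)$, and assign
positions of $\Z/n\Z$ in the same way. Every arc has length $r$, and the arc of
$\sigma(i)$ starts at $(i-1)r$. These starts are distinct modulo $n$, because
$\gcd(n,r)=1$. Order the elements by their starts. Any $r$ consecutive elements
are then the elements at one position, and so they form a basis.
\end{proof}

\end{document}
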